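\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\contains}{\supseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\re}{\restriction}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
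\newtheorem{problem}[thm]{Problem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Basically generated ultrafilters and p-points]{Basically generated ultrafilters, p-points, and iterated Fubini products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen and Todorcevic introduced basically generated ultrafilters as a generalization of the iterated Fubini products of p-points, and asked whether this generalization yields any new Tukey types.
We prove in ZFC that every basically generated ultrafilter has a p-point Rudin-Keisler below it.
Hence basically generated ultrafilters exist if and only if p-points exist.
Furthermore, we prove that the class is closed downward under Tukey reducibility, and that its members of finite Cantor-Bendixson rank are, up to isomorphism, exactly the finitely iterated Fubini products of p-points.
Without the restriction on rank, new Tukey types do appear: a stable ordered-union ultrafilter is basically generated, yet is not Tukey reducible to any countably iterated Fubini product of p-points.
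It also follows that for $k\ge 2$, the generic ultrafilter for $\cP(\om^k)/\Fin^{\otimes k}$ is not Tukey reducible to any basically generated ultrafilter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

A central task in the Tukey theory of ultrafilters is to understand what keeps an ultrafilter below the maximum Tukey type.
Isbell constructed an ultrafilter of maximum type in \cite{Isbell65} and asked whether there are any others.
Milovich obtained non-maximum ultrafilters from $\lozenge$ in \cite{Milovich08}.
Dobrinen and Todorcevic then showed in \cite{DT11} that p-points are never maximum, and neither are their countably iterated Fubini products.
They isolated the property responsible for this, calling the ultrafilters which have it \emph{basically generated}.
This paper examines how far the basically generated ultrafilters can depart from the p-points.

We begin with the definitions and the earlier work which motivate our results.
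Filters are ordered by reverse inclusion.
A filter $\cF$ is \emph{Tukey reducible} to a filter $\cG$, written $\cF\le_T\cG$, if some map from $\cG$ to $\cF$ carries every base of $\cG$ to a base of $\cF$.
An ultrafilter $\cU$ on $\om$ is basically generated if it has a base $\cB$ such that every sequence in $\cB$ which converges in the Cantor space to a member of $\cB$ has a subsequence whose intersection is in $\cU$.
This weakens the notion of a basic order, due to Solecki and Todorcevic \cite{ST04}; the ultrafilters for which one can take $\cB=\cU$ are exactly the p-points.
Tukey reductions from basically generated ultrafilters were studied by Raghavan and Todorcevic in \cite{RT12}.
See \cite{DobrinenSurvey} for a survey.

It was asked in \cite{DT11} whether some basically generated ultrafilter fails to be Tukey equivalent to an iterated Fubini product of p-points.
This question led Blass, Dobrinen, and Raghavan in \cite{BDR15} to study the ultrafilter $\cG_2$ which is generic for $\cP(\om^2)/\Fin^{\otimes 2}$.
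That ultrafilter turned out to be neither Tukey maximum nor basically generated.
In \cite{Dobrinen16}, where the question is recorded as open, Dobrinen determined the Tukey types below the generic ultrafilter $\cG_k$ for $\cP(\om^k)/\Fin^{\otimes k}$, for each $k\ge 2$.

More recently, Cancino-Manr\'{i}quez and Zapletal \cite{CZ24} solved Isbell's problem by constructing models in which all ultrafilters are Tukey maximum.
In the same paper they showed that under CH, a basically generated ultrafilter need not be nowhere dense, and so can be very different from an iterated product of p-points.
They also obtained a model with no basically generated ultrafilters, by an iteration which makes every ultrafilter Tukey above $[\om_1]^{<\om}$.

Our main result, Theorem \ref{thm.main}, is that \emph{every basically generated ultrafilter has a p-point Rudin-Keisler below it}.
This is a theorem of ZFC, and it requires no closure properties of the base.
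Thus the existence of a basically generated ultrafilter is equivalent to the existence of a p-point.
In particular, there are none in any model without p-points, such as Shelah's model \cite{Wimmers82} or the Silver models \cite{CG19}.
We show in Theorem \ref{thm.inv} that being basically generated is inherited under Tukey reducibility, although the definition refers to a particular base and a particular topology.
So the conclusion of Theorem \ref{thm.main} holds throughout the initial Tukey structure below a basically generated ultrafilter.

We then settle the question of Dobrinen and Todorcevic.
In Theorem \ref{thm.rank} we prove that for ultrafilters of finite Cantor-Bendixson rank, basic generation yields nothing new, even up to isomorphism: such an ultrafilter is basically generated if and only if it is a finitely iterated Fubini product of p-points.
As a consequence, no $\cG_k$ with $k\ge 2$ is Tukey reducible to a basically generated ultrafilter.
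This strengthens Raghavan's theorem in \cite{BDR15} that $\cG_2$ is not basically generated.
In Theorem \ref{thm.union} we prove that every stable ordered-union ultrafilter is basically generated, but is not even Tukey reducible to an iterated Fubini product of p-points.
The first half of this statement is essentially contained in the work on block-basic ultrafilters in \cite{DT11}.
The weaker form of the second half, with equivalence in place of reducibility, can also be extracted from \"{O}zalp's classification \cite{Ozalp24} of the ultrafilters Tukey below a stable ordered-union ultrafilter.
Our proof uses no canonization theorem.

The paper is arranged as follows.
Section \ref{sec.basics} fixes notation and collects standard facts.
Invariance under Tukey reducibility is proved in Section \ref{sec.inv}.
Section \ref{sec.ppoint} contains the key lemma, which says that finite initial segments of members of the base detect certain infinitary information, and the proof of the main theorem.
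The same lemma is used in Section \ref{sec.rank} to classify the basically generated ultrafilters of finite rank.
Stable ordered-union ultrafilters are treated in Section \ref{sec.union}.

\section{Basics of Tukey reducibility and Fubini products}\label{sec.basics}

All filters are on countably infinite sets, are proper, and contain the cofinite sets.
In particular, ultrafilters are nonprincipal.
Given an ultrafilter $\cU$, a set is \emph{null} if it is not in $\cU$.
For a function $h$ on the base set of $\cU$, let $h(\cU)=\{C:h^{-1}[C]\in\cU\}$.
If $h$ is not constant on a member of $\cU$, then $h(\cU)$ is an ultrafilter, said to be \emph{Rudin-Keisler below} $\cU$, and $h(\cU)\le_T\cU$.

We use the following standard form of Tukey reducibility (see \cite{DT11}).
We have $\cF\le_T\cG$ if and only if there is a map $g:\cG\ra\cF$ which is \emph{monotone} ($A\sse B$ implies $g(A)\sse g(B)$) and \emph{cofinal} (its range is a base of $\cF$).

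A filter is a \emph{p-filter} if for any countably many of its members, it has a member almost contained in each of them.
A \emph{p-point} is an ultrafilter which is a p-filter.
If $\cU$ is not a p-point, then its base set can be partitioned into null sets $Y_n$, $n<\om$, so that each member of $\cU$ has infinite intersection with infinitely many $Y_n$.
An ultrafilter is a \emph{weak p-point} if it is not in the closure, in $\beta\om\setminus\om$, of countably many other ultrafilters.

For $X\sse\om\times\om$, let $X(n)=\{i:(n,i)\in X\}$.
The \emph{product} of filters $\cF_n$ and the \emph{Fubini product} of ultrafilters $\cZ_n$ over an ultrafilter $\cW$ are
\begin{align*}
\prod_{n<\om}\cF_n&=\{X\sse\om\times\om: X(n)\in\cF_n \text{ for all } n\},\\
\lim_{n\ra\cW}\cZ_n&=\{X\sse\om\times\om:\{n:X(n)\in\cZ_n\}\in\cW\}.
\end{align*}
A Fubini product is never a weak p-point.
The \emph{iterated Fubini products of p-points} form the least class which contains the p-points and is closed under isomorphism and Fubini products.
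The p-points have \emph{depth} $1$.
An ultrafilter has \emph{depth} $k+1$ if it is isomorphic to $\lim_{n\ra\cW}\cZ_n$, where $\cW$ is a p-point and each $\cZ_n$ has depth $k$.
By associativity, a Fubini product of p-points over an ultrafilter of depth $k$ also has depth $k+1$.

\begin{fact}\label{fact.prod}
$\lim_{n\ra\cW}\cZ_n\le_T\cW\times\prod_{n<\om}\cZ_n$.
Hence each iterated Fubini product of p-points is Tukey reducible to a product of countably many p-points.
\end{fact}

\begin{proof}
The map $(C,X)\mapsto X\cap(C\times\om)$ is monotone and cofinal.
The second statement follows by induction, since Tukey reductions can be applied coordinatewise.
\end{proof}

We identify subsets of $\om$ with their characteristic functions.
Thus $A\re m\in 2^{m}$ is an initial segment of $A$, and $A_i\ra A$ means convergence in $2^{\om}$.

\begin{defn}[\cite{DT11}]\label{def.bg}
An ultrafilter $\cU$ on $\om$ is \emph{basically generated} by $\cB\sse\cU$ if each member of $\cU$ contains a member of $\cB$, and whenever $A_i\ra A$ with $A$ and all $A_i$ in $\cB$, there is an infinite $S\sse\om$ such that $\bigcap_{i\in S}A_i\in\cU$.
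\end{defn}

\begin{thm}[Dobrinen and Todorcevic, \cite{DT11}]\label{thm.DT}
Every p-point $\cU$ is basically generated by $\cB=\cU$.
\end{thm}

\section{Invariance under Tukey reducibility}\label{sec.inv}

The first step is to free Definition \ref{def.bg} from the topology of the base.

\begin{defn}\label{def.control}
A \emph{control} for a filter $\cF$ is a cofinal map $\vp:M\ra\cF$, where $M\sse 2^{\om}$, such that whenever $x_i\ra x$ in $M$, there is an infinite $S\sse\om$ with $\bigcap_{i\in S}\vp(x_i)\in\cF$.
\end{defn}

\begin{lem}\label{lem.control}
If $\cF\le_T\cG$ and $\cG$ has a control, then so does $\cF$.
If each $\cF_n$ has a control, then so does $\prod_{n<\om}\cF_n$.
\end{lem}

\begin{proof}
If $\vp$ is a control for $\cG$ and $g:\cG\ra\cF$ is monotone and cofinal, then $g\circ\vp$ is a control for $\cF$.

Let $\vp_n:M_n\ra\cF_n$ be controls.
Regard $M=\prod_nM_n$ as a subspace of $2^{\om}$, and apply the maps $\vp_n$ coordinatewise.
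Given $x_i\ra x$ in $M$, choose infinite sets $S_0\contains S_1\contains\cdots$ such that $\bigcap_{i\in S_n}\vp_n(x_i(n))\in\cF_n$.
Any infinite $S$ which is almost contained in each $S_n$ works for all coordinates at once.
\end{proof}

\begin{thm}\label{thm.inv}
An ultrafilter is basically generated if and only if it has a control.
Consequently, the class of basically generated ultrafilters is closed downward under Tukey reducibility, and is closed under Fubini products.
\end{thm}

\begin{proof}
If $\cU$ is basically generated by $\cB$, then the identity map on $\cB$ is a control.

Conversely, let $\vp:M\ra\cU$ be a control for an ultrafilter $\cU$ on $\om$.
By Theorem \ref{thm.DT}, we may assume that $\cU$ is not a p-point.
Fix a partition of $\om$ into null sets $Y_n$ such that each member of $\cU$ has infinite intersection with infinitely many of them.
We write $x$ into a null part of $\vp(x)$, using the familiar device of coding a real by the oscillation between two infinite sets.

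Given $x\in M$, choose $n_0\ne n_1$ such that $\vp(x)\cap Y_{n_0}$ and $\vp(x)\cap Y_{n_1}$ are infinite.
Choose members $a_0<a_1<c_0<c_1<\cdots$ of $\vp(x)$ with $a_0\in Y_{n_0}$, $a_1\in Y_{n_1}$, and $c_j\in Y_{n_{x(j)}}$ for all $j$.
Let $N_x$ be the null set $Y_{n_0}\cup Y_{n_1}\cup[0,a_1]$, and let
\begin{equation}
A_x=\{a_0,a_1\}\cup\{c_j:j<\om\}\cup(\vp(x)\setminus N_x).
\end{equation}
Then $A_x\in\cU$ and $A_x\sse\vp(x)$, so $\cB=\{A_x:x\in M\}$ is a base of $\cU$.
The two least members of $A_x$ determine $n_0$, $n_1$, and $N_x$.
The members of $A_x\cap N_x$ after these two spell out $x$.

Suppose $A_{x_i}\ra A_x$.
Then $x_i\ra x$, and after discarding finitely many terms, $N_{x_i}=N_x$ for all $i$.
Take an infinite $S$ such that $X=\bigcap_{i\in S}\vp(x_i)$ is in $\cU$.
Then $\bigcap_{i\in S}A_{x_i}\contains X\setminus N_x\in\cU$.
Hence $\cU$ is basically generated by $\cB$.

The last sentence of the theorem now follows from Lemma \ref{lem.control} and Fact \ref{fact.prod}.
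\end{proof}

\begin{rem}
Closure under Fubini products was proved in Theorem 16 of \cite{DT11} under the additional hypothesis that the bases are closed under finite intersections.
\end{rem}

\section{The p-point below a basically generated ultrafilter}\label{sec.ppoint}

Let $\cU$ be basically generated by $\cB$.
For $s\in 2^{<\om}$, let $\cB_s$ denote the set of members of $\cB$ which have $s$ as an initial segment.

\begin{defn}\label{def.detect}
Let $\cI$ be an ideal on $\om$, and let $\vec{Y}=\langle Y_n:n<\om\rangle$ be a $\sse$-increasing sequence of subsets of $\om$.
The pair $(\cI,\vec{Y})$ is \emph{essential} if for each $X\in\cU$, there is an $n$ such that $X\cap Y_n\notin\cI$.
A sequence $s\in 2^{<\om}$ \emph{detects} $(\cI,\vec{Y})$ if $A\cap A'\cap Y_{|s|}\notin\cI$ for all $A,A'\in\cB_s$.
\end{defn}

\begin{lem}[Detection Lemma]\label{lem.detect}
If $(\cI,\vec{Y})$ is essential, then every $A\in\cB$ has an initial segment which detects $(\cI,\vec{Y})$.
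\end{lem}

\begin{proof}
Otherwise, for each $m$ there are $A_m,A'_m\in\cB_{A\re m}$ with $A_m\cap A'_m\cap Y_m\in\cI$.
Both $\langle A_m:m<\om\rangle$ and $\langle A'_m:m<\om\rangle$ converge to $A$.
Passing to a subsequence twice, we find an infinite $S$ such that $X=\bigcap_{m\in S}(A_m\cap A'_m)$ is in $\cU$.
Given $n$, take $m\ge n$ in $S$.
Then $X\cap Y_n\sse A_m\cap A'_m\cap Y_m\in\cI$.
So $(\cI,\vec{Y})$ is not essential.
\end{proof}

There are only countably many possible detectors.
We will see that if $\cU$ had no p-point below it, then they would have to detect $\aleph_1$ many pairs, each invisible to the later ones.
This leaves enough room to build a single set which splits every member of $\cB$.

\begin{thm}\label{thm.main}
Let $\cU$ be a basically generated ultrafilter on $\om$.
Then there is a function $h:\om\ra\om$, unbounded on each member of $\cU$, with the following property.
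\begin{enumerate}
\item[$(*)$]
For any sets $X_n\in\cU$, $n<\om$, there is an $X\in\cU$ such that $h$ is bounded on $X\setminus X_n$ for each $n$.
\end{enumerate}
For any such $h$, the ultrafilter $h(\cU)$ is a p-point.
\end{thm}

\begin{proof}
The last statement is immediate.
Given $C_n\in h(\cU)$, apply $(*)$ to the sets $h^{-1}[C_n]$; then $h[X]\in h(\cU)$ is almost contained in each $C_n$.

Let $\cU$ be basically generated by $\cB$, and suppose toward a contradiction that there is no such $h$.

\begin{claim}\label{claim.step}
Let $\cI$ be an ideal generated by countably many null sets, including all finite sets.
Then there is an increasing sequence $\vec{Y}$ of null sets such that $(\cI,\vec{Y})$ is essential.
\end{claim}

\begin{proof}
Let $I_0\sse I_1\sse\cdots$ generate $\cI$, and let $h(c)$ be the least $n$ such that $c\in I_n$.
A set is in $\cI$ exactly when $h$ is bounded on it, so $h$ is unbounded on each member of $\cU$.
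Let $X_n\in\cU$, $n<\om$, witness that $(*)$ fails for $h$.
Then the sets $Y_n=\om\setminus\bigcap_{i\le n}X_i$ are as required.
\end{proof}

By recursion on $\al<\om_1$, let $\cI_{\al}$ be the ideal generated by the finite sets together with all $Y^{\beta}_n$, for $\beta<\al$ and $n<\om$.
By Claim \ref{claim.step}, choose an increasing sequence $\vec{Y}^{\al}=\langle Y^{\al}_n:n<\om\rangle$ of null sets such that $(\cI_{\al},\vec{Y}^{\al})$ is essential.
Say that $s$ detects $\al$ if it detects this pair.
Let
\begin{equation}
\Sigma=\{s\in 2^{<\om}: s\text{ detects uncountably many }\al<\om_1\}.
\end{equation}
Each $A\in\cB$ has only countably many initial segments, so by Lemma \ref{lem.detect}, one of them is in $\Sigma$.

List $\Sigma$ as $\langle s_j:j<\om\rangle$ so that each member occurs both with an even index and with an odd index.
Choose $\al_0<\al_1<\cdots$ such that $s_j$ detects $\al_j$.
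Define
\begin{equation}
Z_j=Y^{\al_j}_{|s_j|}
\qquad\text{and}\qquad
D_j=Z_j\setminus\bigcup_{i<j}Z_i.
\end{equation}
The sets $D_j$ are pairwise disjoint.
If $A\in\cB_{s_j}$, then $A\cap Z_j\notin\cI_{\al_j}$, whereas $\bigcup_{i<j}Z_i\in\cI_{\al_j}$.
Hence every member of $\cB_{s_j}$ meets $D_j$.

Let $X=\bigcup_{j<\om}D_{2j}$.
Each $A\in\cB$ belongs to $\cB_{s_j}$ for some even $j$ and for some odd $j$.
Therefore $A$ meets both $X$ and $\om\setminus X$.
But one of these two sets is in $\cU$, and so contains a member of $\cB$.
This is a contradiction.
\end{proof}

Theorems \ref{thm.DT}, \ref{thm.inv}, and \ref{thm.main} yield the following.

\begin{cor}\label{cor.exist}
There is a basically generated ultrafilter if and only if there is a p-point.
\end{cor}

\begin{cor}\label{cor.cone}
Every ultrafilter which is Tukey reducible to a basically generated ultrafilter has a p-point Rudin-Keisler below it.
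In particular, a basically generated ultrafilter which is Tukey minimal is Tukey equivalent to a p-point.
\end{cor}

\begin{rem}
Some hypothesis on $\cU$ is needed in Theorem \ref{thm.main}, even when p-points are plentiful.
Under CH, Mathias \cite{Mathias72} constructed an ultrafilter with no p-point Rudin-Keisler below it.
\end{rem}

\section{Ultrafilters of finite rank}\label{sec.rank}

For a compact metrizable space $K$, let $K^{(j)}$ denote its $j$-th Cantor-Bendixson derivative.
Derivatives commute with finite unions of closed sets, and if $p$ is continuous on $K$, then $p[K]^{(j)}\sse p[K^{(j)}]$.
The next definition stratifies part of Baumgartner's class of countable closed ultrafilters \cite{Baumgartner95}.

\begin{defn}\label{def.rank}
Let $k\ge 1$.
An ultrafilter $\cU$ has \emph{rank at most $k$} if for each map $f$ from its base set into $2^{\om}$, there is an $X\in\cU$ such that $\overline{f[X]}^{(k+1)}=\emptyset$.
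\end{defn}

It is convenient to replace maps by algebras.
In this section, an \emph{algebra} is a countable Boolean subalgebra $\bA$ of $\cP(\om)$ containing the finite sets.
Its Stone space is a compactification of $\om$ which embeds into $2^{\om}$.
For any $X\sse\om$, let $d_{\bA}(X)$ be the set of accumulation points of $X$ in this space; these are the ultrafilters of $\bA$ all of whose members have infinite intersection with $X$.
If $\bA\sse\bA'$, then restriction maps $d_{\bA'}(X)$ continuously onto $d_{\bA}(X)$.
Any countably many algebras are contained in a single one.

Every $f:\om\ra 2^{\om}$ extends continuously to the Stone space of some algebra.
Therefore $\cU$ has rank at most $k$ if and only if for each algebra $\bA$, there is an $X\in\cU$ with $d_{\bA}(X)^{(k)}=\emptyset$.
For $k=1$, this says that $d_{\bA}(X)$ is finite, and it characterizes the p-points.
Indeed, if $X$ is almost contained in each member of $\cU\cap\bA$, then $d_{\bA}(X)$ is a singleton.
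If $\bA$ contains a partition witnessing that $\cU$ is not a p-point, then $d_{\bA}(X)$ is infinite for all $X\in\cU$.

\begin{fact}\label{fact.CB}
Suppose $K_n\sse 2^{\om}$ are closed sets with $K_n^{(j)}=\emptyset$, and each neighborhood of some point $z$ contains all but finitely many $K_n$.
Then the $(j+1)$-st derivative of the closure of $\bigcup_nK_n$ is empty.
\end{fact}

\begin{proof}
Near any point other than $z$, the closure is a finite union of sets $K_n$.
So its $j$-th derivative is contained in $\{z\}$.
\end{proof}

\begin{thm}\label{thm.rank}
Let $k\ge 1$.
An ultrafilter is an iterated Fubini product of p-points of depth at most $k$ if and only if it is basically generated and has rank at most $k$.
\end{thm}

\begin{proof}
Iterated products of p-points are basically generated, by Theorems \ref{thm.DT} and \ref{thm.inv}.
To bound their rank, suppose $\cW$ is a p-point, each $\cZ_n$ has rank at most $k$, and $f:\om\times\om\ra 2^{\om}$.
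Choose $X_n\in\cZ_n$ such that $K_n=\overline{f[\{n\}\times X_n]}$ has diameter at most $2^{-n}$ and $K_n^{(k+1)}=\emptyset$.
Since $\cW$ is a p-point, the sets $K_n$ converge to a point along some member of $\cW$.
By Fact \ref{fact.CB}, $\lim_{n\ra\cW}\cZ_n$ has rank at most $k+1$.

The converse is proved by induction on $k$, the case $k=1$ having been noted above.
Let $k\ge 2$, and let $\cU$ be an ultrafilter on $\om$ of rank at most $k$ which is basically generated by $\cB$.
We may assume that $\cU$ does not have rank at most $k-1$.
Fix an algebra $\bA_0$ such that
\begin{equation}\label{eq.A0}
d_{\bA_0}(X)^{(k-1)}\ne\emptyset\quad\text{for all }X\in\cU,
\end{equation}
and fix $X_0\in\cU$ such that $C=d_{\bA_0}(X_0)$ satisfies $C^{(k)}=\emptyset$.

Let $z_n$, $n<\om$, enumerate the isolated points of $C$.
In the Stone space of $\bA_0$, with a fixed compatible metric, choose pairwise disjoint clopen sets $O_n$ with $O_n\cap C=\{z_n\}$ and with diameters tending to $0$.
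Let $Y_n=X_0\cap O_n$, and write $Y_{\le m}$ for $\bigcup_{n\le m}Y_n$.
Then $d_{\bA_0}(Y_n)=\{z_n\}$, so $Y_n$ is null by (\ref{eq.A0}).
If $X\cap Y_n$ is finite for all $n$, then $d_{\bA_0}(X\cap X_0)\sse C^{(1)}$, so $X$ is null, again by (\ref{eq.A0}).
Thus the pair $(\Fin,\langle Y_{\le m}:m<\om\rangle)$ is essential.
For the rest of the proof, detection refers to this pair.

\begin{claim}\label{claim.finite}
For each algebra $\bA$, there is an $X\in\cU$ such that $d_{\bA}(X\cap Y_n)$ is finite for all $n$.
\end{claim}

\begin{proof}
We may assume that $\bA\contains\bA_0$.
Take $X\in\cU$ with $d_{\bA}(X)^{(k)}=\emptyset$.
Let $S$ be the set of $n$ for which $d_{\bA}(X\cap Y_n)$ is infinite, and let $Y=\bigcup_{n\in S}Y_n$.
It suffices to show that $Y$ is null, for then $X\setminus Y$ is as required.

For $n\in S$, the compact set $d_{\bA}(X\cap Y_n)$ has an accumulation point.
This point lies in $d_{\bA}(X)^{(1)}$ and restricts to $z_n$.
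So the image of $d_{\bA}(X)^{(1)}$ under restriction to $\bA_0$ contains the closure of $\{z_n:n\in S\}$.
That closure contains $d_{\bA_0}(Y)$, since the diameters of the $O_n$ tend to $0$.
It follows that $d_{\bA_0}(Y)^{(k-1)}=\emptyset$, and $Y$ is null by (\ref{eq.A0}).
\end{proof}

For $s\in 2^{<\om}$, let $\cL_s=\{A\cap Y_{\le|s|}:A\in\cB_s\}$.
Call $s$ \emph{narrow} if $s$ detects, and for every algebra $\bA$ there is an $L\in\cL_s$ such that $d_{\bA}(L)$ is finite.

\begin{claim}\label{claim.narrow}
Each $X\in\cU$ contains a member of $\cB_s$ for some narrow $s$.
\end{claim}

\begin{proof}
For each $s$ which detects but is not narrow, fix an algebra witnessing this.
Let $\bA$ contain all of these algebras.
By Claim \ref{claim.finite}, there is an $A\in\cB$ such that $A\sse X$ and each $d_{\bA}(A\cap Y_n)$ is finite.
By Lemma \ref{lem.detect}, some initial segment $s$ of $A$ detects.
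Since $d_{\bA}(A\cap Y_{\le|s|})$ is finite, the choice of $\bA$ shows that $s$ is narrow.
\end{proof}

\begin{claim}\label{claim.pierce}
If $s$ is narrow, then there is a finite set $E_s$ of ultrafilters, each containing $Y_{\le|s|}$, such that every $L\in\cL_s$ belongs to some member of $E_s$.
\end{claim}

\begin{proof}
There is an $r<\om$ such that for every algebra $\bA$, some $L_{\bA}\in\cL_s$ has $|d_{\bA}(L_{\bA})|\le r$.
Otherwise, an algebra containing a counterexample for each $r$ would show that $s$ is not narrow.

Let $T$ be the compact space of ultrafilters containing $Y_{\le|s|}$.
For $L\in\cL_s$, let $T_L$ be the closed set of those $r$-tuples from $T$ in which some entry contains $L$.
Given finitely many $L\in\cL_s$, let $\bA$ be an algebra containing them and $Y_{\le|s|}$.
Since $s$ detects, each of these $L$ has infinite intersection with $L_{\bA}$, and so belongs to one of the at most $r$ points of $d_{\bA}(L_{\bA})$.
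Extending these points to members of $T$, we see that the sets $T_L$ have the finite intersection property.
Let $E_s$ be the set of entries of a tuple in $\bigcap_{L\in\cL_s}T_L$.
\end{proof}

Let $E$ be the union of the sets $E_s$, over all narrow $s$.
Then $E$ is countable, and each of its members contains some $Y_n$.
By Claims \ref{claim.narrow} and \ref{claim.pierce}, every $X\in\cU$ belongs to some member of $E$.

Take an algebra $\bA$ on which the members of $E$ have distinct restrictions, and let $X_1\in\cU$ be given by Claim \ref{claim.finite} for $\bA$.
For each $n$, only finitely many members of $E$ contain $X_1\cap Y_n$.
So we may list the members of $E$ which contain $X_1$ as $\cZ_i$, $i<\om$, and choose pairwise disjoint sets $P_i\in\cZ_i$, each contained in some $Y_n$.
The list is infinite because the $Y_n$ are null, and every $X\in\cU$ belongs to some $\cZ_i$.
In particular, $\bigcup_iP_i\in\cU$.

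Let $\cV=\{S\sse\om:\bigcup_{i\in S}P_i\in\cU\}$, an ultrafilter Rudin-Keisler below $\cU$.
If $X\in\cU$, then the set $X\cap\bigcup\{P_i:X\notin\cZ_i\}$ belongs to no $\cZ_j$, and so is null.
Hence
\begin{equation}\label{eq.sum}
X\in\cU\ \Longleftrightarrow\ \{i:X\in\cZ_i\}\in\cV,
\end{equation}
the implication from right to left following by taking complements.
As the $P_i$ are disjoint, $\cU$ is isomorphic to $\lim_{i\ra\cV}\cZ_i$.

Next, $\cZ_i$ is a p-point for $\cV$-almost all $i$.
For each $i$ such that $\cZ_i$ is not a p-point, fix an algebra $\bA'_i$ such that $d_{\bA'_i}(X)$ is infinite for all $X\in\cZ_i$.
Apply Claim \ref{claim.finite} to an algebra containing all the $\bA'_i$.
The resulting $X\in\cU$ belongs to none of these $\cZ_i$, so by (\ref{eq.sum}), their indices form a $\cV$-null set.

Finally, $\cV$ has rank at most $k-1$.
Given $g:\om\ra 2^{\om}$, define $f:\om\ra 2^{\om}$ so that $f\re P_i$ is a one-to-one sequence converging to $g(i)$.
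Take $X\in\cU$ with $\overline{f[X]}^{(k+1)}=\emptyset$, and let $S=\{i:X\in\cZ_i\}$.
Then $S\in\cV$ and $g[S]\sse\overline{f[X]}^{(1)}$, so $\overline{g[S]}^{(k)}=\emptyset$.

By Theorem \ref{thm.inv}, $\cV$ is basically generated.
By the induction hypothesis, $\cV$ has depth at most $k-1$.
Therefore $\cU$ has depth at most $k$.
\end{proof}

\begin{cor}\label{cor.weak}
A weak p-point of finite rank which is Tukey reducible to a basically generated ultrafilter is a p-point.
\end{cor}

We now apply this to the ultrafilters studied in \cite{BDR15} and \cite{Dobrinen16}.
Let $\Fin^{\otimes 1}=\Fin$, and let $\Fin^{\otimes k+1}$ consist of the subsets of $\om^{k+1}$ all but finitely many of whose sections $X(n)\sse\om^k$ are in $\Fin^{\otimes k}$.
Sets outside the ideal are called \emph{positive}.
The forcing $\cP(\om^k)/\Fin^{\otimes k}$ is $\sigma$-closed, and it adds an ultrafilter $\cG_k$ on $\om^k$.

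\begin{thm}\label{thm.Gk}
Let $k\ge 2$.
In $V[\cG_k]$, the ultrafilter $\cG_k$ is not Tukey reducible to any basically generated ultrafilter.
\end{thm}

\begin{proof}
The columns $\{n\}\times\om^{k-1}$ witness that $\cG_k$ is not a p-point.
By Corollary \ref{cor.weak}, it is enough to show that $\cG_k$ is a weak p-point of finite rank.

By induction on $k\ge 1$, given $f:\om^k\ra 2^{\om}$, each positive set has a positive subset $X$ with $\overline{f[X]}^{(k+1)}=\emptyset$.
For $k=1$, take a convergent subsequence.
For the induction step, thin each positive section so that the closure of its image has small diameter and satisfies the induction hypothesis.
Then keep infinitely many of these sections along which the images converge, and apply Fact \ref{fact.CB}.
Since the forcing adds no reals, $\cG_k$ has rank at most $k$.

That $\cG_2$ is a weak p-point was proved by Blass in \cite{BDR15}; we include an argument for all $k\ge 2$.
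Suppose $X_0$ forces that $\dot{\cZ}_i$, $i<\om$, are ultrafilters different from $\dot{\cG}_k$.
By $\sigma$-closure, we may assume that there are sets $A_i$ such that $X_0$ forces $A_i\in\dot{\cG}_k\setminus\dot{\cZ}_i$.
Then $X_0\setminus A_i\in\Fin^{\otimes k}$.
We construct conditions $X_0\contains X_1\contains\cdots$, integers $c_0<c_1<\cdots$, and sets $P_n$ such that
\begin{enumerate}
\item[(i)]
$P_n\sse X_n\cap\bigcap_{i\le n}A_i$ is a positive subset of column $c_n$, in the sense of $\Fin^{\otimes k-1}$;
\item[(ii)]
$X_{n+1}$ forces that $P_n\notin\dot{\cZ}_i$ for all $i$.
\end{enumerate}

Given $X_n$, choose $c_n$ larger than the earlier $c_m$ so that the part $Q$ of $X_n\cap\bigcap_{i\le n}A_i$ in column $c_n$ is positive.
Let $F_0,F_1,\dots$ list, without repetition, the infinite sets of the form $Q\cap(\{t\}\times\om)$, $t\in\om^{k-1}$.
Label the points of $F_j$ bijectively by the binary sequences of length at least $j$.
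For $w\in 2^{<\om}$, let $Q_w$ be the set of points whose labels extend $w$.
For $r\in 2^{\om}$, let $Q^r$ be the set of points whose labels are initial segments of $r$.
Each $Q^r$ has infinite intersection with every $F_j$, so it is positive in its column, and it is almost contained in each $Q_{r\re m}$.
Take $X_{n+1}\sse X_n$ deciding all the statements ``$Q_w\in\dot{\cZ}_i$''.
For each $i$, there is at most one $r$ such that all the sets $Q_{r\re m}$ are forced into $\dot{\cZ}_i$.
Let $P_n=Q^r$ for any $r$ other than these countably many.

Now $X=\bigcup_nP_n$ is a condition below each $X_n$, and $X\sse A_i\cup\bigcup_{n<i}P_n$ for all $i$.
So $X$ forces that $X\in\dot{\cG}_k$ and that $X$ belongs to no $\dot{\cZ}_i$.
\end{proof}

\section{Stable ordered-union ultrafilters}\label{sec.union}

In this section, we show that Theorem \ref{thm.rank} does not extend to all basically generated ultrafilters, even if isomorphism is weakened to Tukey reducibility.
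We start with a restriction on the filters lying below a product of p-points.
Recall that a filter on $\om$ is nonmeager if and only if for each partition of $\om$ into finite intervals, it has a member which misses infinitely many of them.
The proof of the next lemma adapts the continuity arguments for p-points in \cite{DT11} and \cite{RT12}.

\begin{lem}\label{lem.local}
Suppose $\cF$ is a nonmeager filter on $\om$ and $\cF\le_T\prod_{j<\om}\cW_j$, where each $\cW_j$ is a p-point.
Then there is a partition of $\om$ into finite intervals $I_k$, $k<\om$, such that every uncountable almost disjoint family of infinite subsets of $\om$ has a member $Z$ with $\om\setminus\bigcup_{k\in Z}I_k\in\cF$.
\end{lem}

\begin{proof}
Let $\cD=\prod_j\cW_j$, and let $g:\cD\ra\cF$ be monotone and cofinal.
Note that $\cD$ is a p-filter on $\om\times\om$.
Indeed, given $D_n\in\cD$, choose in column $j$ a member of $\cW_j$ which is contained in $D_n(j)$ for $n\le j$ and almost contained in $D_n(j)$ for all $n$.

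For finite $s\sse\om\times\om$, let
\begin{equation}
\hat{g}(s)=\bigcap\{g(D):s\sse D\in\cD\}.
\end{equation}
Only countably many sets have this form.
So there is an interval partition such that each infinite $\hat{g}(s)$ meets all but finitely many of its intervals.
As $\cF$ is nonmeager and $g$ is cofinal, there is a $D^0\in\cD$ such that $g(D^0)$ contains no infinite $\hat{g}(s)$.
Then $\hat{g}(s)$ is finite for each finite $s\sse D^0$.

Whenever $n\notin\hat{g}(s)$, choose $D_{s,n}\in\cD$ such that $s\sse D_{s,n}$ and $n\notin g(D_{s,n})$.
Take $D^1\sse D^0$ in $\cD$ which is almost contained in each $D_{s,n}$.
Write $\Omega_m$ for $m\times m$.
Choose $0=m_0<m_1<\cdots$ so that for all $k$ and all $s\sse D^1\cap\Omega_{m_k}$,
\begin{enumerate}
\item[(i)]
$\hat{g}(s)\sse m_{k+1}$;
\item[(ii)]
$D^1\setminus\Omega_{m_{k+1}}\sse D_{s,n}$ for all $n<m_k$ with $n\notin\hat{g}(s)$.
\end{enumerate}
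Let $I_k=[m_k,m_{k+1})$ and $J_k=\Omega_{m_{k+1}}\setminus\Omega_{m_k}$.

\begin{claim}\label{claim.gap}
If $k\ge 1$, and $D\in\cD$ is a subset of $D^1$ which misses $J_{k-1}\cup J_k\cup J_{k+1}$, then $g(D)\cap I_k=\emptyset$.
\end{claim}

\begin{proof}
Let $n\in I_k$ and $s=D\cap\Omega_{m_{k-1}}$.
By (i), $n\notin\hat{g}(s)$.
Since $D\setminus s\sse D^1\setminus\Omega_{m_{k+2}}$, condition (ii) for $k+1$ gives $D\sse D_{s,n}$.
By monotonicity, $n\notin g(D)$.
\end{proof}

Now fix an uncountable almost disjoint family.
For $Z$ in this family and $e\in\{-1,0,1\}$, let $H_e(Z)=\bigcup\{J_{k+e}:k\in Z\setminus\{0\}\}$.
For each fixed $e$, these sets are almost disjoint.
So for each $e$ and $j$, there is at most one $Z$ such that the $j$-th column of $H_e(Z)$ is in $\cW_j$.
Take $Z$ which is none of these countably many exceptions.
Then $D=D^1\setminus(H_{-1}(Z)\cup H_0(Z)\cup H_1(Z))$ is in $\cD$.
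By Claim \ref{claim.gap}, the set $g(D)\setminus I_0\in\cF$ misses $\bigcup_{k\in Z}I_k$.
\end{proof}

Let $\FIN$ be the set of nonempty finite subsets of $\om$, and let $\FIN(A)$ be the set of those contained in $A$.
A \emph{block sequence} is a sequence $X=\langle x_i:i<\om\rangle$ in $\FIN$ with $\max x_i<\min x_{i+1}$, and $[X]$ is the set of unions of finitely many, and at least one, of its blocks.

\begin{defn}[\cite{Blass87}]\label{def.sou}
An ultrafilter $\cU$ on $\FIN$ is \emph{ordered-union} if it has a base of sets of the form $[X]$.
It is \emph{stable} if moreover, for any sets $[X_n]\in\cU$, $n<\om$, there is an $[X]\in\cU$ such that for each $n$, all but finitely many blocks of $X$ are in $[X_n]$.
\end{defn}

Stable ordered-union ultrafilters exist under CH or Martin's Axiom (see \cite{Blass87} and \cite{BH87}).
If $\cU$ is ordered-union, then any subset of $\FIN$ containing no $[X]$ is null.
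In particular, deleting finitely many blocks from $X$ does not affect whether $[X]\in\cU$.
The \emph{core} of $\cU$ is the filter
\begin{equation}
\cF_{\cU}=\{A\sse\om:\FIN(A)\in\cU\}.
\end{equation}
The map $B\mapsto\bigcup B$ from $\cU$ to $\cF_{\cU}$ is monotone and cofinal, so $\cF_{\cU}\le_T\cU$.
Given a partition of $\om$ into finite intervals $I_k$, listed in increasing order, let $K(x)=\{k:x\cap I_k\ne\emptyset\}$ for $x\in\FIN$.
The following is well known.

\begin{fact}\label{fact.core}
The core of an ordered-union ultrafilter is nonmeager.
\end{fact}

\begin{proof}
Given an interval partition, let $c(x)$ be the number of maximal runs of consecutive integers in $K(x)$.
Take $[X]\in\cU$ on which $c$ has constant parity.
Since $c(x_0\cup x_j)=c(x_0)+c(x_j)$ for large $j$, this parity is even.
So for each $i$, some interval lies strictly between $\min x_i$ and $\max x_i$ and misses $x_i$.
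All of these intervals miss $\bigcup_ix_i$, which is in the core.
\end{proof}

\begin{thm}\label{thm.union}
Let $\cU$ be a stable ordered-union ultrafilter.
Then $\cU$ is basically generated, but $\cU$ is not Tukey reducible to any iterated Fubini product of p-points.
\end{thm}

\begin{proof}
We first check that $\cU$ is basically generated by its members of the form $[X]$.
Suppose $[X_n]\ra[X]$, with all of these sets in $\cU$.
By stability, there is a $[Y]\in\cU$ such that all blocks of $Y$ are in $[X]$ and, for each $n$, all but finitely many are in $[X_n]$.
Choose $0=m_0<m_1<\cdots$ and $n_0<n_1<\cdots$ alternately, so that $[X_{n_j}]$ contains both $[X]\cap\FIN(m_j)$ and every block $y$ of $Y$ with $\max y\ge m_{j+1}$.
By Fact \ref{fact.core}, there are $A\in\cF_{\cU}$ and an infinite $S$ such that $A$ misses $[m_j,m_{j+1})$ for all $j\in S$.
For $j\in S$, every block of $Y$ contained in $A$ belongs to $[X_{n_j}]$.
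Hence $\bigcap_{j\in S}[X_{n_j}]$ contains $[Y]\cap\FIN(A)$, which is in $\cU$.

Now suppose that $\cU$ is Tukey reducible to an iterated Fubini product of p-points.
By Fact \ref{fact.prod}, $\cF_{\cU}$ is Tukey reducible to a product of countably many p-points.
By Fact \ref{fact.core}, Lemma \ref{lem.local} applies to $\cF_{\cU}$; let $I_k$, $k<\om$, be the resulting partition.

For each $m$, the set $\{x:|K(x)|<m\}$ contains no $[Y]$, and so is null.
By stability, there is an $[X]\in\cU$ such that $|K(x_i)|$ tends to infinity and is always at least $3$.
Let $K_i$ be $K(x_i)$ with its least and greatest members removed.
The sets $K_i$ are nonempty and pairwise disjoint.
Choose integers $l_i$ tending to infinity and injections $e_i:2^{l_i}\ra K_i$.
The sets
\begin{equation}
Z_r=\{e_i(r\re l_i):i<\om\},\qquad r\in 2^{\om},
\end{equation}
form an uncountable almost disjoint family.
For every $r$, each block $x_i$ meets $\bigcup_{k\in Z_r}I_k$.
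On the other hand, each $A\in\cF_{\cU}$ contains some block $x_i$, since $\FIN(A)\cap[X]\ne\emptyset$.
Thus there is no $r$ such that $\om\setminus\bigcup_{k\in Z_r}I_k$ is in $\cF_{\cU}$.
This contradicts Lemma \ref{lem.local}.
\end{proof}

Together with Corollary \ref{cor.exist}, this answers the question of Dobrinen and Todorcevic.

\begin{cor}\label{cor.DT}
Under CH or Martin's Axiom, there is a basically generated ultrafilter which is not Tukey equivalent, or even Tukey reducible, to any iterated Fubini product of p-points.
If there are no p-points, then there is no such ultrafilter.
\end{cor}

\section{Further directions}

The ultrafilters in Theorem \ref{thm.union} require more than the existence of a p-point, since they have Ramsey ultrafilters below them \cite{BH87}.
Corollary \ref{cor.exist} makes it natural to ask whether some extra hypothesis is really needed.

\begin{problem}
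Is it consistent that p-points exist and every basically generated ultrafilter is Tukey equivalent to an iterated Fubini product of p-points?
\end{problem}

The obstruction in Theorem \ref{thm.union} comes from the core, which is a nonmeager p-filter far from being an ultrafilter.
Theorems \ref{thm.main} and \ref{thm.rank} suggest that such filters may be all that is missing from a description of the whole class.

\begin{problem}
Is every basically generated ultrafilter Tukey reducible to a nonmeager p-filter?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Baumgartner95}
J.~E. Baumgartner, \emph{Ultrafilters on $\omega$}, J. Symbolic Logic \textbf{60} (1995), 624--639.

\bibitem{Blass87}
A.~Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., 1987, pp.~89--124.

\bibitem{BDR15}
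A.~Blass, N.~Dobrinen, and D.~Raghavan, \emph{The next best thing to a P-point}, J. Symbolic Logic \textbf{80} (2015), 866--900.

\bibitem{BH87}
A.~Blass and N.~Hindman, \emph{On strongly summable ultrafilters and union ultrafilters}, Trans. Amer. Math. Soc. \textbf{304} (1987), 83--97.

\bibitem{CZ24}
J.~Cancino-Manr\'{i}quez and J.~Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.

\bibitem{CG19}
D.~Chodounsk\'{y} and O.~Guzm\'{a}n, \emph{There are no P-points in Silver extensions}, Israel J. Math. \textbf{232} (2019), 759--773.

\bibitem{DobrinenSurvey}
N.~Dobrinen, \emph{Survey on the Tukey theory of ultrafilters}, arXiv:1401.8108.

\bibitem{Dobrinen16}
N.~Dobrinen, \emph{High dimensional Ellentuck spaces and initial chains in the Tukey structure of non-p-points}, J. Symbolic Logic \textbf{81} (2016), 237--263.

\bibitem{DT11}
N.~Dobrinen and S.~Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

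\bibitem{Isbell65}
J.~R. Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.

\bibitem{Mathias72}
A.~R.~D. Mathias, \emph{Solution of problems of Choquet and Puritz}, Conference in Mathematical Logic, London '70, Lecture Notes in Math., vol.~255, Springer, 1972, pp.~204--210.

\bibitem{Milovich08}
D.~Milovich, \emph{Tukey classes of ultrafilters on $\omega$}, Topology Proc. \textbf{32} (2008), 351--362.

\bibitem{Ozalp24}
T.~\"{O}zalp, \emph{Initial Tukey structure below a stable ordered-union ultrafilter}, arXiv:2410.04326.

\bibitem{RT12}
D.~Raghavan and S.~Todorcevic, \emph{Cofinal types of ultrafilters}, Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.

\bibitem{ST04}
S.~Solecki and S.~Todorcevic, \emph{Cofinal types of topological directed orders}, Ann. Inst. Fourier (Grenoble) \textbf{54} (2004), 1877--1911.

\bibitem{Wimmers82}
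E.~L. Wimmers, \emph{The Shelah P-point independence theorem}, Israel J. Math. \textbf{43} (1982), 28--48.

\end{thebibliography}

\end{document}
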